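\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\cv}{\vec{c}}
\newcommand{\SSSS}{{\mathfrak S}}
\newcommand{\HH}{\widetilde{H}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cs}{s^{\circ}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SYT}{SYT}

\begin{document}

\title{The symmetric group action on filters in the partition lattice}
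\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\SSSS_n$-invariant filter in the partition lattice $\Pi_n$ we
determine each homology group of the order complex as an $\SSSS_n$-module.
The theorems of Ehrenborg--Jung and Ehrenborg--Hedmark describe only the
restriction to $\SSSS_{n-1}$. The Frobenius characteristic is a positive sum
over necklaces, weighted by the homology of the links of their cyclic descent
sets in a simplicial complex on $n$ vertices. We deduce the multiplicity of
every Specht module and work out the filters generated by knapsack partitions.
We also obtain the character of each homology group of an invariant filter for
every finite real reflection group.
\end{abstract}

\section{Introduction}

Posets of set partitions with prescribed block sizes go back to
Sylvester~\cite{Sylvester}, who found the tangent numbers as M\"obius numbers of
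the even partition lattice. Stanley~\cite{Stanley_exp} treated the lattice
$\Pi_n^d$ of partitions of $\{1,\ldots,n\}$ into blocks of size divisible
by~$d$. Calderbank, Hanlon and Robinson~\cite{CHR} lifted his count to a
representation: the group $\SSSS_{n-1}$ acts on the top homology by the Specht
module of the border strip $(d,\ldots,d,d-1)$. Wachs~\cite{Wachs_basis} shelled
the lattice and made this isomorphism explicit.

Ehrenborg and Jung~\cite{EJ} explained the border strip. They distinguished the
block containing $n$ and compared the resulting pointed partitions with ordered
set partitions. In this way they realized every border strip Specht module as
the homology of a poset $\Pi^{\bullet}_{\cv}$, and they obtained direct sums of
such modules from filters generated by knapsack partitions.
Miller~\cite{Miller} carried the first result over to real reflection groups and
Shephard groups. Ehrenborg and Hedmark~\cite{EH} reached general filters. For an
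$\SSSS_n$-invariant filter $F$ in the partition lattice $\Pi_n$, their theorem
is the isomorphism of $\SSSS_{n-1}$-modules
\begin{equation}
\HH_i(F-\{\ho\}) \;\cong\;
\bigoplus_{D \subseteq [n-2]} \HH_{i-|D|}(\lk_{\Delta} D) \otimes S^{B(D)} .
\label{eq_EH}
\end{equation}
Here $\Delta$ is the simplicial complex of those compositions of $n$ whose parts
are the block sizes of an element of $F$, and $B(D)$ is the border strip with
$n-1$ boxes and descent set $D$.

Distinguishing a block destroys symmetry. Equation~\eqref{eq_EH} gives the
character only on permutations having a fixed point, and the action of the whole
group $\SSSS_n$ is left open in~\cite{EH}. This action is known for special
families. Stanley~\cite{Stanley_aspects} found it for $\Pi_n$, and~\cite{CHR}
contains a plethystic formula for $\Pi_n^d$. Sundaram~\cite{Sundaram} computed
alternating sums of homology modules for posets with restricted block sizes.
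Sundaram and Wachs~\cite{SWachs} and Wachs~\cite{Wachs_Whitney} separated the
degrees for certain shellable posets.

In this paper we determine the $\SSSS_n$-action in every degree, for every
invariant filter, with no assumption of purity or shellability. The answer is a
cyclic version of~\eqref{eq_EH}. We replace $\Delta$ by a complex $\Gamma$ of
cyclic compositions, whose vertex set is $\ZZ_n$, and we replace descents by
cyclic descents. Theorem~\ref{theorem_main} states that the Frobenius
characteristic is
$$ \ch \HH_{i-1}(F-\{\ho\}) = \sum_{[w]} b_i(w) \cdot x^{w}, $$
where the sum is over necklaces of length $n$. For a primitive necklace with
cyclic descent set $J$, the coefficient $b_i(w)$ is the dimension of
$\HH_{i-|J|}(\lk_\Gamma J)$. For a periodic necklace it is the dimension of one
eigenspace of a rotation on this group. Restricting to $\SSSS_{n-1}$
returns~\eqref{eq_EH}. The multiplicities of the Specht modules follow, mostly
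in terms of the cyclic descents of tableaux introduced by Adin, Reiner and
Roichman~\cite{ARR}.

Our method has the same two steps as that of Ehrenborg and Jung, a fiber lemma
followed by a basis of polytabloids, but no block is distinguished. We order the
blocks cyclically. The fibers are then tori instead of cones, and we remove
their homology by twisting with a root of unity. Levin and Varchenko~\cite{LV}
use a local system in a similar way for elliptic arrangements. A second
difficulty is that the cyclic analogues of polytabloids are linearly dependent.
We deform them with a parameter $t$. This turns them into a basis and does not
change the homology that we are computing.

For a filter generated by a knapsack partition we obtain a cyclic counterpart of
the decomposition in~\cite{EJ}. We then extend the computation of the character
to all finite real reflection groups, where our formula is an alternating sum.
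The last section lists what remains open, and answers the shellability question
of~\cite{EJ} in the negative.

\section{Preliminaries}
\label{section_preliminaries}

For symmetric functions we follow~\cite{Macdonald,Stanley_EC2}. Throughout,
$n \geq 2$ and $\omega$ is a primitive complex $n$th root of unity. We write
$\HH_i(P)$ for the reduced homology of the order complex of a poset $P$. The
coefficients are complex unless we say otherwise, and
$\HH_{-1}(\emptyset)=\CC$. The lattice $\Pi_n$ is ordered by refinement, so that
$\ho$ has one block. The \emph{type} of a set partition is the multiset of its
block sizes. A \emph{filter} is a non-empty upper order ideal. A filter $F$ in
$\Pi_n$ is \emph{invariant} if $\SSSS_n$ preserves it, that is, if membership
depends only on the type.

View $\ZZ_n$ as a circle of positions, and an element $j \in \ZZ_n$ also as the
cut between positions $j$ and $j+1$. A non-empty set $J \subseteq \ZZ_n$ cuts
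the circle into $|J|$ arcs. Let $\type(J)$ be the multiset of their sizes.

\begin{definition}
For an invariant filter $F$, let $\Gamma$ consist of the empty set and all
non-empty $J \subseteq \ZZ_n$ such that $\type(J)$ is the type of an element
of~$F$.
\end{definition}

Removing a cut merges two arcs, so $\Gamma$ is a simplicial complex. The
rotation $\rho : j \mapsto j+1$ acts on it. The link of the vertex $n$ is the
complex $\Delta$ in~\eqref{eq_EH}, when a composition is identified with its set
of proper partial sums.

\begin{definition}
For $J \subseteq \ZZ_n$, let $C(J)$ be the quotient of the unreduced oriented
chain complex of $\Gamma$ by the span of the faces that do not contain $J$. Let
$H_i(J)$ be its $i$th homology group.
\end{definition}

Thus $H_i(\emptyset) = H_i(\Gamma)$, and $H_i(J)=0$ for $J \notin \Gamma$. For a
non-empty face $J$ we have
\begin{equation}
H_i(J) \cong \HH_{i-|J|}(\lk_\Gamma J).
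\label{eq_link}
\end{equation}
A rotation fixing $J$ acts on both sides. The two actions differ by the sign of
the permutation that it induces on~$J$.

A \emph{word} of length $m$ is a map $w$ from $\ZZ_m$ to the positive integers.
Its \emph{content} $\alpha = (\alpha_1,\alpha_2,\ldots)$ records how often each
letter occurs, and $x^w = x^\alpha$. The rotation acts by
$(\rho w)_j = w_{j-1}$, and an orbit $[w]$ is a \emph{necklace}. Let $e(w)$ be
the order of the stabilizer of $w$. The \emph{cyclic descent set} is
$$ \cDes(w) = \{ j \in \ZZ_m \: : \: w_j > w_{j+1}\} . $$
For $J \subseteq \ZZ_m$ let $\cs_J$ be the sum of $x^w$ over all words with
$\cDes(w) = J$. This is the Schur function of a cylindric border strip;
see~\cite{Postnikov,ARR}. By inclusion--exclusion,
\begin{equation}
\cs_J = (-1)^{|J|} \cdot p_m
 + \sum_{\emptyset \neq I \subseteq J} (-1)^{|J-I|} \cdot h_{\type(I)} .
\label{eq_cylindric}
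\end{equation}

In place of Quillen's Fiber Lemma we use an algebraic form of the wedge lemma of
Ziegler and \v{Z}ivaljevi\'c~\cite{ZZ}; see also Sundaram and
Welker~\cite{SWelker}. We include the proof.

\begin{lemma}
\label{lemma_fiber}
Let a group $G$ act on a finite poset $P$ and on a finite-dimensional chain
complex $Z$ over a field. Suppose that $Z = \bigoplus_{x \in P} Z^x$ as a graded
vector space, that $gZ^x = Z^{gx}$, and that each
$Z^{\geq x} = \bigoplus_{y \geq x} Z^y$ is a subcomplex. Regard
$A^x = H_*(Z^{\geq x})$ as a complex with zero differential. Suppose that there
are chain maps $\epsilon_x : Z^{\geq x} \to A^x$, compatible with $G$, such that
$\epsilon_x$ is an isomorphism in homology and vanishes on $Z^y$ for all $y > x$.
Then, as $G$-modules,
$$ H_i(Z) \cong \bigoplus_{x \in P} \; \bigoplus_{p+k=i}
   \HH_{p-1}(P_{<x}) \otimes A^x_k . $$
\end{lemma}
\begin{proof}
Form the double complex
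$D_{p,k} = \bigoplus_{x_0 < \cdots < x_p} Z^{\geq x_p}_k$. One differential is
that of $Z$. The other is the alternating sum of the maps that omit an element
of the chain, where omitting $x_p$ uses the inclusion
$Z^{\geq x_p} \subseteq Z^{\geq x_{p-1}}$. For fixed $k$ we have
$D_{*,k} = \bigoplus_y C_*(P_{\leq y}) \otimes Z^y_k$, and each $P_{\leq y}$ is a
cone. Hence the sum of the inclusions $D_{0,*} \to Z$ identifies the homology of
the total complex with that of~$Z$.

The maps $\epsilon_x$ send $D$ to the double complex $D'$ which has $A^{x_p}$ in
place of $Z^{\geq x_p}$, and in which omitting $x_p$ is the zero map. This is an
isomorphism in homology for each fixed $p$, and therefore for the total
complexes. Finally,
$D' = \bigoplus_x \widetilde{C}_{*-1}(P_{<x}) \otimes A^x$. All these maps
commute with $G$.
\end{proof}

\section{The complex of cyclically ordered set partitions}
\label{section_cyclic}

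Let $K$ be a field containing $\CC$ and let $E$ be a finite set. Choose non-zero
\emph{weights} $q_x \in K$ for $x \in E$, and put $q_B = \prod_{x \in B} q_x$. We
always assume that $q_E = 1$. Let $Z_k(E)$ be the $K$-span of the ordered
partitions $(C_0,\ldots,C_k)$ of $E$ into $k+1$ non-empty blocks, modulo the
relations
\begin{equation}
(C_0,\ldots,C_k) = (-1)^k \cdot q_{C_0} \cdot (C_1,\ldots,C_k,C_0) .
\label{eq_relation}
\end{equation}
On the free span, the operator $\theta$ sending the left side to the right side
satisfies $\theta^{k+1}=1$. Hence we obtain a basis of $Z_k(E)$ by choosing one
representative of each cyclically ordered partition. For $k \geq 1$ define
\begin{equation}
\begin{split}
\partial(C_0,\ldots,C_k)
 = {} & \sum_{i=0}^{k-1} (-1)^i \cdot (C_0,\ldots,C_i \cup C_{i+1},\ldots,C_k) \\
 & + (-1)^k \cdot q_{C_k}^{-1} \cdot (C_k \cup C_0,C_1,\ldots,C_{k-1}) .
\end{split}
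\label{eq_boundary}
\end{equation}
Modulo~\eqref{eq_relation}, the term that removes the cut after $C_i$ is
obtained by applying $\theta^i$ and merging the first two blocks. So $\theta$
permutes the terms, and $\partial$ is well defined. In $\partial^2$ the two
terms that remove a given pair of cuts cancel. Indeed, after a rotation neither
cut follows the last block, and then the cancellation is the usual one.

The complex $Z(E)$ is of the kind used in twisted cyclic homology~\cite{KMT}.
Geometrically, it is the chain complex of the Steinberg torus~\cite{DPS} with
coefficients in a local system of rank one.

\begin{lemma}
\label{lemma_acyclic}
If $q_x \neq 1$ for some $x \in E$, then $Z(E)$ has zero homology in all degrees.
\end{lemma}
\begin{proof}
Use the basis of ordered partitions with $x \in C_0$. Write
$Z_k(E) = A_k \oplus B_k$, where $A_k$ is spanned by the basis elements with
$C_0 = \{x\}$ and $B_k$ by the others. Since $q_E=1$ we have $|E| \geq 2$, and so
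$A_0 = 0$. Identify $B_{k-1}$ with $A_k$ by splitting $x$ off the first block.
By~\eqref{eq_boundary}, the $B_{k-1}$-component of $\partial$ on $A_k$ becomes
$1-R$, where
$$ R(\{x\},C_1,\ldots,C_k)
 = (-1)^{k-1} \cdot q_{C_k}^{-1} \cdot (\{x\},C_k,C_1,\ldots,C_{k-1}) . $$
The operator $R^k$ is the scalar $q_x \neq 1$, so $1-R$ is invertible. Hence
$\partial$ has rank at least $\dim A_k$ on $Z_k(E)$, and rank at least
$\dim B_k$ on $Z_{k+1}(E)$. These two numbers add up to $\dim Z_k(E)$.
\end{proof}

Now take $E = [n]$. For a filter $F$ in $\Pi_n$, let $Z(F)$ be the subcomplex of
$Z([n])$ spanned by the ordered partitions whose set of blocks belongs to $F$.

\begin{theorem}
\label{theorem_comparison}
Suppose that $q_B \neq 1$ for every non-empty proper subset $B$ of $[n]$. Let $G$
be a subgroup of $\SSSS_n$ preserving $F$ and the weights. Then
$H_i(Z(F)) \cong \HH_{i-1}(F-\{\ho\};K)$ as $G$-modules.
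\end{theorem}
\begin{proof}
For $\pi \in F$ let $Z^\pi$ be spanned by the orderings of the blocks of $\pi$.
Since $F$ is a filter, $Z^{\geq \pi}$ is the complex $Z(E')$, where $E'$ is the
set of blocks of $\pi$ and the block $B$ has weight $q_B$. By
Lemma~\ref{lemma_acyclic} it has no homology for $\pi \neq \ho$. For $\pi = \ho$
it is the trivial module $K$ in degree $0$. Apply Lemma~\ref{lemma_fiber} with
$\epsilon_{\ho}$ the identity and all other $\epsilon_\pi$ zero.
\end{proof}

Giving every element the weight $\omega$ yields a model with the full symmetry
of $\SSSS_n$. To compute its homology we give up part of this symmetry in
exchange for a parameter.

\section{Cylindric polytabloids}
\label{section_polytabloids}

In this section $F$ is an invariant filter, $K = \CC(t)$, and $\alpha$ is a fixed
content of size $n$. Let $\ell = \sum_a a \cdot \alpha_a$ be the sum of the
letters, and let $N$ be the $K$-span of the words of content $\alpha$. For
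$j \in \ZZ_n$ let $w^{(j)}$ be the word $w$ with the letters in positions $j$
and $j+1$ exchanged. For $v \in \ZZ_n$ put
$\eta_v(w) = \sum_{i=1}^{n} i \cdot w_{v+i}$. Directly from this definition,
\begin{align}
\eta_v(w) - \eta_{v-1}(w) & = n \cdot w_v - \ell , \label{eq_eta_1} \\
\eta_v(w^{(j)}) - \eta_v(w) & = w_j - w_{j+1} \qquad \text{for } j \neq v ,
  \label{eq_eta_2} \\
\eta_{v+1}(\rho w) & = \eta_v(w) . \label{eq_eta_3}
\end{align}
Define involutions $r_j$ of $N$ and subspaces $U_j$ by
$$ r_j w = t^{w_j - w_{j+1}} \cdot w^{(j)}, \qquad U_j = (1-r_j)N . $$

The set $\cDes(w)$ is never all of $\ZZ_n$. Its complement cuts the circle into
arcs on which $w$ is strictly decreasing. We call them the \emph{columns}
of~$w$. Let $G_w$ be the group of permutations of $\ZZ_n$ that preserve each
column. Choose $v \notin \cDes(w)$ and define the \emph{cylindric polytabloid}
$$ g_w = \sum_{\gamma \in G_w} (-1)^{\gamma} \cdot
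   t^{\eta_v(w \circ \gamma) - \eta_v(w)} \cdot (w \circ \gamma) . $$
The exponents do not depend on the choice of $v$. For by~\eqref{eq_eta_1}, the
difference $\eta_v - \eta_{v'}$ depends only on the multiset of letters between
the cuts $v'$ and $v$, and these positions form a union of columns. Together
with~\eqref{eq_eta_3} this gives $\rho g_w = g_{\rho w}$.

\begin{lemma}
\label{lemma_basis}
The elements $g_w$ form a basis of $N$. For each $j \in \ZZ_n$, those with
$j \in \cDes(w)$ form a basis of $U_j$.
\end{lemma}
\begin{proof}
List the positions as $v+1,\ldots,v+n$, so that the columns are intervals. Among
the arrangements of distinct letters in an interval, the decreasing one is the
unique minimizer of $\sum_i i \cdot w_{v+i}$. So the exponent of $t$ in $g_w$ is
positive for $\gamma \neq 1$. The matrix expressing the $g_w$ in terms of words
therefore has polynomial entries and is the identity at $t=0$. Hence it is
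invertible over $K$.

Let $j \in \cDes(w)$. Then $j \neq v$, and~\eqref{eq_eta_2} shows that $r_j$
sends $t^{\eta_v(u)} u$ to $t^{\eta_v(u^{(j)})} u^{(j)}$ for every word $u$. The
transposition $(j,j+1)$ lies in $G_w$, so $r_j g_w = -g_w$ and $g_w \in U_j$. On
the other hand, $(1-r_j)u$ vanishes if $u_j = u_{j+1}$, and it is always a
multiple of $(1-r_j)u^{(j)}$. Thus $\dim U_j$ is at most the number of words with
a cyclic descent at~$j$.
\end{proof}

For a non-empty face $I$ of $\Gamma$ put $N_I = N / \sum_{j \notin I} U_j$. Let
$Y$ be the chain complex of $\Gamma$ with these coefficients. That is, $Y_k$ is
the direct sum of the spaces $[v_0,\ldots,v_k] \otimes N_I$ over the faces
$I=\{v_0,\ldots,v_k\}$, and the boundary map uses the projections
$N_I \to N_{I - \{v_i\}}$. Since $\rho U_j = U_{j+1}$, the rotation acts
diagonally on $Y$.

\begin{proposition}
\label{proposition_split}
As a chain complex with an action of $\rho$,
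$$ Y \cong \bigoplus_{w} C(\cDes(w)) \otimes K g_w , $$
where the sum is over the words of content $\alpha$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma_basis}, the $g_w$ with $\cDes(w) \subseteq I$ form a basis of
$N_I$, and all other $g_w$ vanish in $N_I$.
\end{proof}

Next we compare $Y$ with the complex of the previous section. Label $\alpha_a$
elements of $[n]$ with the letter $a$, and let $\SSSS_\alpha$ be the Young
subgroup preserving the labels. Give an element with label $a$ the weight
\begin{equation}
q_a = \omega \cdot t^{\ell - n a} .
\label{eq_weights}
\end{equation}
The product of all $n$ weights is $1$. For a non-empty proper subset $B$, the
weight $q_B$ is $\omega^{|B|}$ times a power of $t$, so $q_B \neq 1$. Hence
Theorem~\ref{theorem_comparison} applies with $G = \SSSS_\alpha$.

\begin{proposition}
\label{proposition_quotient}
The complex of coinvariants $Z(F)_{\SSSS_\alpha}$ is isomorphic to
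$Y/(\rho-\omega)Y$.
\end{proposition}
\begin{proof}
The coinvariants are spanned by the lists $(M_0,\ldots,M_k)$ of non-empty
multisets of letters, with total content $\alpha$, whose sizes form the type of
an element of $F$. The only relations are~\eqref{eq_relation}, and the boundary
is~\eqref{eq_boundary}.

Let $I$ be a face with vertices $v_0,\ldots,v_k$ listed in cyclic order, and put
$v_{-1}=v_k$. For a word $w$, let $M_i$ be the multiset of its letters on the arc
from the cut $v_{i-1}$ to the cut $v_i$. Put
$f_v(w) = \omega^v \cdot t^{-\eta_v(w)}$. By~\eqref{eq_eta_1}
and~\eqref{eq_weights},
\begin{equation}
f_{v_i}(w) = q_{M_i} \cdot f_{v_{i-1}}(w) .
\label{eq_f}
\end{equation}
Define $\Phi : Y \to Z(F)_{\SSSS_\alpha}$ by
$$ \Phi([v_0,\ldots,v_k] \otimes w) = f_{v_k}(w) \cdot (M_0,\ldots,M_k) . $$
For $j \notin I$ the words $w$ and $w^{(j)}$ give the same multisets, so $\Phi$
vanishes on $U_j$ by~\eqref{eq_eta_2}. Starting the list of vertices at $v_1$
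multiplies the oriented face by $(-1)^k$, and it multiplies the right side by
the same sign, by~\eqref{eq_f} and~\eqref{eq_relation}. Thus $\Phi$ is well
defined.

Removing $v_i$ for $i<k$ merges $M_i$ and $M_{i+1}$ and keeps the factor
$f_{v_k}(w)$. Removing $v_k$ gives the list $(M_k \cup M_0,M_1,\ldots,M_{k-1})$
with the factor $f_{v_{k-1}}(w) = q_{M_k}^{-1} f_{v_k}(w)$. So $\Phi$ is a chain
map. By~\eqref{eq_eta_3} we have $\Phi \rho = \omega \Phi$, and $\Phi$ descends
to $Y/(\rho-\omega)Y$.

To invert it, take a list $(M_0,\ldots,M_k)$, choose $v_0,\ldots,v_k$ and $w$
producing this list, and send it to the class of
$f_{v_k}(w)^{-1} \cdot [v_0,\ldots,v_k] \otimes w$. Two choices differ by a
rotation and by exchanges of adjacent letters within arcs. These do not change
the class, by~\eqref{eq_eta_3} and~\eqref{eq_eta_2}. The assignment
respects~\eqref{eq_relation} by~\eqref{eq_f}, and it is inverse to $\Phi$.
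\end{proof}

\section{Representation of the symmetric group}
\label{section_group}

Let $w$ be a word of length $n$ and let $e = e(w)$. The rotation $\rho^{n/e}$
fixes $\cDes(w)$, so it acts on $H_i(\cDes(w))$. Let $b_i(w)$ be the dimension of
its eigenspace for the eigenvalue $\omega^{n/e}$. This number depends only on the
necklace $[w]$. When $e=1$ it is a Betti number of the link of $\cDes(w)$,
by~\eqref{eq_link}. We can now prove the main result.

\begin{theorem}
\label{theorem_main}
For every invariant filter $F$ in $\Pi_n$ and every $i$, the Frobenius
characteristic of the $\SSSS_n$-module $\HH_{i-1}(F-\{\ho\})$ is
$$ \ch \HH_{i-1}(F-\{\ho\}) = \sum_{[w]} b_i(w) \cdot x^w , $$
where the sum is over all necklaces of length $n$.
\end{theorem}
\begin{proof}
The coefficient of $x^\alpha$ on the left is the dimension of the space of
$\SSSS_\alpha$-coinvariants. It does not change when the scalars are extended to
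$K = \CC(t)$. In characteristic zero, coinvariants and eigenspaces for a finite
group commute with homology. By Theorem~\ref{theorem_comparison} and
Proposition~\ref{proposition_quotient}, the coefficient is therefore the
dimension of the $\omega$-eigenspace of $\rho$ on $H_i(Y)$. By
Proposition~\ref{proposition_split},
$$ H_i(Y) \cong \bigoplus_w H_i(\cDes(w)) \otimes K g_w , $$
and $\rho g_w = g_{\rho w}$. The summands belonging to one necklace $[w]$ form the
representation of $\ZZ_n$ induced from the action of the stabilizer of $w$ on
$H_i(\cDes(w))$. By Frobenius reciprocity its $\omega$-eigenspace has dimension
$b_i(w)$.
\end{proof}

We first check that the theorem contains~\eqref{eq_EH}. Restricting to
$\SSSS_{n-1}$ amounts to taking the terms in which one additional letter, larger
than all the others, occurs exactly once. Such a necklace is primitive, and it
has one representative with the large letter in position $n$. Its cyclic descent
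set is $D \cup \{n\}$, where $D \subseteq [n-2]$ is the ordinary descent set of
the other $n-1$ letters. The words with descent set $D$ are enumerated by the
Schur function of $B(D)$, and $H_{i+1}(D \cup \{n\}) \cong
\HH_{i-|D|}(\lk_\Delta D)$. This is~\eqref{eq_EH}.

To read off the character, let $e$ divide $n$. For $J \subseteq \ZZ_{n/e}$ let
$\widehat{J}$ be its inverse image in $\ZZ_n$, and let $\tau_{i,e}(J)$ be the
trace of $\rho^{n/e}$ on $H_i(\widehat{J})$. We write $f(x^e)$ for
$f(x_1^e,x_2^e,\ldots)$, and $\mu(e)$ for the number-theoretic M\"obius function.

\begin{corollary}
\label{corollary_character}
For every invariant filter $F$ in $\Pi_n$,
$$ \ch \HH_{i-1}(F-\{\ho\})
 = \frac{1}{n} \sum_{e \mid n} \mu(e)
   \sum_{J \subseteq \ZZ_{n/e}} \tau_{i,e}(J) \cdot \cs_J(x^e) . $$
\end{corollary}
\begin{proof}
On a representation of $\ZZ_n$ defined over the rationals, the trace of an
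element depends only on its order. The primitive $e$th roots of unity sum to
$\mu(e)$. So the $\omega$-eigenspace has dimension
\begin{equation}
\frac{1}{n} \sum_{e \mid n} \mu(e) \cdot \tr(\rho^{n/e}) .
\label{eq_average}
\end{equation}
Apply this to $\bigoplus_w H_i(\cDes(w))$, one content at a time. A word fixed by
$\rho^{n/e}$ is an $e$-fold repetition of a word $u$ of length $n/e$, and its
cyclic descent set is the inverse image of $\cDes(u)$.
\end{proof}

\begin{example}
Let $F$ consist of the partitions of $[6]$ with no singleton block. The facets of
$\Gamma$ are the triangles $\{1,3,5\}$ and $\{2,4,6\}$ and the three edges
$\{j,j+3\}$. Three kinds of sets $J$ have $H_1(J) \neq 0$.
\begin{itemize}
\item[--] On $H_1(\emptyset)$ the rotation has eigenvalues $\omega$ and
$\omega^5$. The constant necklaces contribute $p_6$.
\item[--] The space $H_1(\{j\})$ is one-dimensional. The contribution is
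$h_6 - p_6$.
\item[--] The space $H_1(\{j,j+3\})$ is one-dimensional, and $\rho^3$ acts by
$-1 = \omega^3$. The contribution is the plethysm $h_2[h_3]$ minus $h_6$.
\end{itemize}
Hence $\ch \HH_0(F-\{\ho\}) = h_2[h_3]$. Indeed, the order complex consists of
ten isolated points, the partitions of type $\{3,3\}$, and one further
component. The two triangles give
$\ch \HH_1(F-\{\ho\}) = \frac{1}{3}\bigl(h_2^3 - h_2(x^3)\bigr) - h_4h_2 + h_6
= s_{(3,2,1)}$.
\end{example}

\section{The multiplicities of the Specht modules}
\label{section_Specht}

We need two published results. The first is due to Littlewood;
see~\cite[Section~I.5, Example~24]{Macdonald}. Let $\nu$ be a partition of $n$,
let $e$ divide $n$, and let $f$ be a symmetric function of degree $n/e$. If the
$e$-core of $\nu$ is non-empty, then $\langle f(x^e), s_\nu \rangle = 0$.
Otherwise
\begin{equation}
\langle f(x^e), s_\nu \rangle
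 = \varepsilon_e(\nu) \cdot \langle f, s_{\nu^{[e]}} \rangle .
\label{eq_Littlewood}
\end{equation}
Here $\varepsilon_e(\nu) = \pm 1$ is the $e$-sign of $\nu$, and $\nu^{[e]}$ is the
skew shape formed by placing the partitions in the $e$-quotient of $\nu$ in
disjoint rows and columns.

The second is due to Adin, Reiner and Roichman~\cite[Theorem~1.1 and
equation~(1.8)]{ARR}. Let $\kappa$ be a skew shape with $m$ boxes that is not a
connected border strip. Then the descent set of a standard Young tableau $T$ of
shape $\kappa$ extends to a non-empty proper subset $\cDes(T)$ of $\ZZ_m$, in
such a way that
\begin{equation}
|\{T \in \SYT(\kappa) \: : \: \cDes(T) = J\}| = \langle \cs_J, s_\kappa \rangle .
\label{eq_ARR}
\end{equation}
They state this without the term $\pm p_m$ of~\eqref{eq_cylindric}. That makes no
difference, since by the Murnaghan--Nakayama rule
$\langle p_m, s_\kappa \rangle \neq 0$ exactly when $\kappa$ is a connected border
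strip.

\begin{theorem}
\label{theorem_nonhook}
Let $F$ be an invariant filter and let $\nu$ be a partition of $n$ that is not a
hook. The multiplicity of $S^\nu$ in $\HH_{i-1}(F-\{\ho\})$ is
$$ \frac{1}{n} \sum_{e} \mu(e) \cdot \varepsilon_e(\nu)
   \sum_{T \in \SYT(\nu^{[e]})} \tau_{i,e}(\cDes(T)) , $$
where $e$ ranges over the divisors of $n$ for which $\nu$ has empty $e$-core.
\end{theorem}
\begin{proof}
Taking $f = p_{n/e}$ in~\eqref{eq_Littlewood} gives
$\langle p_{n/e}, s_{\nu^{[e]}} \rangle = \pm\langle p_n, s_\nu \rangle = 0$. So
$\nu^{[e]}$ is not a connected border strip. Now apply~\eqref{eq_Littlewood}
and~\eqref{eq_ARR} to Corollary~\ref{corollary_character}.
\end{proof}

Suppose that $H_i(J) = 0$ for every non-empty proper subset $J$ fixed by a
non-trivial rotation, which is automatic when $n$ is prime. Then only the term
$e=1$ remains, and the multiplicity is
\begin{equation}
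\frac{1}{n} \sum_{T \in \SYT(\nu)} \dim H_i(\cDes(T)) .
\label{eq_aperiodic}
\end{equation}
The hooks obey a different rule.

\begin{theorem}
\label{theorem_hook}
Let $m_j$ be the multiplicity of $S^{(n-j,1^j)}$ in $\HH_{i-1}(F-\{\ho\})$, and
put $m_{-1}=0$. For $0 \leq j \leq n-1$, the sum $m_j + m_{j-1}$ is the dimension
of the $\omega$-eigenspace of $\rho$ on
$$ \bigoplus_{J \in \Gamma,\ |J| = j} \HH_{i-j}(\lk_\Gamma J) . $$
In particular, the multiplicity of the trivial module is the dimension of the
$\omega$-eigenspace on $\HH_i(\Gamma)$.
\end{theorem}
\begin{proof}
Use the specialization $p_r \mapsto 1-u^r$. It sends $s_{(n-j,1^j)}$ to
$(1-u)(-u)^j$ and all other Schur functions of degree $n$ to zero;
see~\cite[Exercise~7.43]{Stanley_EC2}. By~\eqref{eq_cylindric} it sends
$\cs_J(x^e)$, for $J \subseteq \ZZ_{n/e}$, to $(-1)^{|J|}(u^{e|J|} - u^n)$.
Comparing the coefficients of $(-u)^j$ in Corollary~\ref{corollary_character}
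gives
$$ m_j + m_{j-1} = \frac{1}{n} \sum_{e \mid n} \mu(e)
   \sum_{e|J| = j} (-1)^{(e-1)|J|} \cdot \tau_{i,e}(J) . $$
The sign is that of $\rho^{n/e}$ acting on $\widehat{J}$. So for $j \geq 1$ the
inner sum is the trace of $\rho^{n/e}$ on the direct sum in the statement,
and~\eqref{eq_average} applies. For $j=0$, note that $H_i(\Gamma)$ and
$\HH_i(\Gamma)$ have the same $\omega$-eigenspace.
\end{proof}

\section{Filters generated by knapsack partitions}
\label{section_knapsack}

An integer partition $\lambda$ is a \emph{knapsack partition} if distinct
submultisets of $\lambda$ have distinct sums~\cite{Kozlov,ER}. Let $\lambda$ be a
knapsack partition of $n$ with $k \geq 2$ parts, and let $F = \Pi_\lambda$ be the
filter generated by the set partitions of type $\lambda$.

The size of each arc of a non-empty face $J$ of $\Gamma$ is the sum of a unique
submultiset of $\lambda$, and these submultisets partition $\lambda$. Let
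$V(\lambda)$ be the set of non-empty faces for which none of them has a repeated
part. This is the cyclic version of the set $V(\lambda,\underline{m})$
in~\cite{EJ}.

\begin{lemma}
\label{lemma_knapsack_links}
For non-empty $J$ the group $H_i(J)$ vanishes unless $J \in V(\lambda)$ and
$i = k-1$. In that case it is one-dimensional, and a rotation of order $e$ fixing
$J$ acts on it by $(-1)^{(e-1)k/e}$.
\end{lemma}
\begin{proof}
A face containing $J$ is specified by a chain of non-empty proper submultisets of
the multiset of each arc. So the link of $J$ is the join of the order complexes
of these posets of submultisets. If a multiset with $r$ parts has no repeated
part, its complex is a sphere of dimension $r-2$. Otherwise, passing to the
underlying set retracts the poset onto one with a largest element, and the
complex is contractible. The first two claims follow from~\eqref{eq_link}.

For $J \in V(\lambda)$, the generator of $H_{k-1}(J)$ is a signed sum of all the
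facets containing $J$. Consider the facet that splits each arc into its parts in
decreasing order. The rotation fixes this facet and permutes its $k$ vertices in
$k/e$ cycles of length $e$. This gives the sign.
\end{proof}

\begin{lemma}
\label{lemma_knapsack_empty}
The number $\omega$ is not an eigenvalue of $\rho$ on $H_i(\emptyset)$.
\end{lemma}
\begin{proof}
Take the content $\alpha = (n)$ in Section~\ref{section_polytabloids}, so that
all weights equal $\omega$. By Propositions~\ref{proposition_split}
and~\ref{proposition_quotient}, we must show that $Z(F)_{\SSSS_n}$ has no
homology. This complex is spanned by the compositions whose type occurs in $F$,
modulo~\eqref{eq_relation}. Let $E = [k]$, with weights
$q_j = \omega^{\lambda_j} \neq 1$. By the knapsack property, these compositions
correspond to the orbits of ordered partitions of $E$ under the group that
permutes equal parts. Hence $Z(F)_{\SSSS_n}$ is the complex of coinvariants of
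$Z(E)$ under this group, and Lemma~\ref{lemma_acyclic} applies.
\end{proof}

That the homology of $\Pi_\lambda$ lies in one degree is due to
Kozlov~\cite{Kozlov}. We obtain the representation.

\begin{theorem}
\label{theorem_knapsack}
The Frobenius characteristic of $\HH_{k-2}(\Pi_\lambda - \{\ho\})$ is the sum of
$x^w$ over the necklaces $[w]$ with $\cDes(w) \in V(\lambda)$ such that either
$e(w)=1$, or $e(w)=2$ and $k \equiv 2 \pmod 4$. If the multiplicities of the
parts of $\lambda$ have greatest common divisor $1$, then
$$ \ch \HH_{k-2}(\Pi_\lambda - \{\ho\}) = \sum_{J \in V(\lambda)/\ZZ_n} \cs_J , $$
and for $\nu$ not a hook the multiplicity of $S^\nu$ is
$\frac{1}{n} \cdot |\{T \in \SYT(\nu) : \cDes(T) \in V(\lambda)\}|$.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{theorem_main} with the two lemmas. The sign
$(-1)^{(e-1)k/e}$ equals the primitive $e$th root of unity $\omega^{n/e}$ exactly
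when $e=1$, or when $e=2$ and $k/2$ is odd. A rotation of order $e$ fixing a
non-empty face permutes its arcs freely, so $e$ divides every multiplicity. When
this forces $e=1$, each necklace with cyclic descent set in the orbit of $J$ has
exactly one representative with cyclic descent set $J$. The last claim
is~\eqref{eq_aperiodic}.
\end{proof}

For example, take $\lambda = \{3,1,1\}$. The set $V(\lambda)$ has two orbits,
with arc sizes $(3,1,1)$ and $(4,1)$. Their cylindric Schur functions add up to
$h_3h_1^2 - h_4h_1 - h_3h_2 + h_5 = s_{(3,1,1)}$.

The partition $\lambda = \{d,\ldots,d\}$ gives the lattice $\Pi_n^d$, which is the
poset $\Pi^\bullet_{(d,\ldots,d,d-1)}$ of~\cite{EJ}. Its border strip module
extends to $\SSSS_n$ as follows.

\begin{corollary}
\label{corollary_divisible}
Let $n = dk$ with $d,k \geq 2$. No hook occurs in $\HH_{k-2}(\Pi_n^d - \{\ho\})$.
For every other partition $\nu$ of $n$, the multiplicity of $S^\nu$ is
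$$ \frac{1}{k} \sum_{e} \mu(e) \cdot (-1)^{(e-1)k/e} \cdot \varepsilon_e(\nu) \cdot
   \bigl|\{T \in \SYT(\nu^{[e]}) : \cDes(T) = \{d,2d,\ldots,n/e\}\}\bigr| , $$
where $e$ ranges over the divisors of $k$ for which $\nu$ has empty $e$-core.
\end{corollary}
\begin{proof}
The set $V(\lambda)$ consists of the $d$ rotations of $\{d,2d,\ldots,n\}$. These
are fixed by $\rho^{n/e}$ exactly when $e$ divides $k$, and they contribute
equally to Theorem~\ref{theorem_nonhook}. In Theorem~\ref{theorem_hook} the
eigenspace is zero for $j \neq k$, by the two lemmas. For $j=k$ the direct sum is
a permutation representation of $\ZZ_n$ on $d<n$ points, in which $\omega$ is not
an eigenvalue.
\end{proof}

\section{Other reflection groups}
\label{section_reflection}

Let $W$ be a finite real reflection group acting on a Euclidean space with no
non-zero fixed vector. Let $L$ be the lattice of intersections of its reflecting
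hyperplanes, ordered by reverse inclusion, so that $\ho = \{0\}$. Let $F$ be a
$W$-invariant filter in $L$.

For $X \in F$ let $N_X$ be the setwise stabilizer and $W_X$ the pointwise
stabilizer of $X$. The group $W_X$ is a reflection group on $X^\perp$. Choose
simple reflections $S_X$ for it, and let $\Sigma_X$ be its Coxeter complex. A
face has \emph{type} $T \subseteq S_X$ if it corresponds to a coset of the
subgroup generated by $S_X - T$. The group $N_X$ acts on $\Sigma_X$ and permutes
the types. The \emph{support} of a face is the smallest subspace in $L$
containing both $X$ and the face. The faces with support in $F$ form a subcomplex
$\Sigma_X(F)$. Since $F$ is invariant, these are all the faces whose type belongs
to a certain simplicial complex $\Delta_X$ on $S_X$.

Let $\Sigma_{X,T}$ be the subcomplex of $\Sigma_X$ of faces with type contained
in $T$. Its reduced homology lies in degree $|T|-1$~\cite{Bjorner} and affords
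Solomon's analogue~\cite{Solomon} of a border strip Specht module. Define the
$N_X$-module
$$ M_i(X) = \bigoplus_{T \in \Delta_X}
   \HH_{|T|-1}(\Sigma_{X,T}) \otimes \HH_{i-|T|}(\lk_{\Delta_X} T) . $$
The next lemma is a version of a formula of Davis~\cite{Davis} that keeps track
of the whole group $N_X$.

\begin{lemma}
\label{lemma_Davis}
We have $\HH_i(\Sigma_X(F)) \cong M_i(X)$ as $N_X$-modules.
\end{lemma}
\begin{proof}
We work over the reals. Let $A^T$ be the space of functions on the faces of type
$T$, regarded as functions on the chambers. Then $A^{T'} \subseteq A^T$ for
$T' \subseteq T$. The augmented cochain complex of $\Sigma_X(F)$ is
$\bigoplus_{T \in \Delta_X} A^T \otimes [T]$, where $[T]$ is the oriented simplex
and the coboundary uses the inclusions.

Let $R^T$ be the orthogonal complement of $\sum_{s \in T} A^{T-\{s\}}$ in $A^T$.
Then $R^T \otimes [T]$ is the top reduced cohomology of $\Sigma_{X,T}$. As there
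is no other cohomology,
$\dim R^T = \sum_{T' \subseteq T} (-1)^{|T-T'|} \dim A^{T'}$. By induction the
spaces $R^{T'}$ with $T' \subseteq T$ span $A^T$, and by counting dimensions their
sum is direct. So the cochain complex is the direct sum over $T' \in \Delta_X$ of
$R^{T'} \otimes [T']$ tensored with the augmented cochain complex of the link of
$T'$, shifted by $|T'|$. The group $N_X$ permutes these summands. Now take
cohomology, and recall that real representations are self-dual.
\end{proof}

For $w \in W$ let $\mu_w$ be the M\"obius function of the lattice of elements of
$L$ fixed by $w$.

\begin{theorem}
\label{theorem_reflection}
For every $W$-invariant filter $F$ in $L$, every $w \in W$ and every $i$,
$$ \tr\bigl(w, \HH_i(F-\{\ho\})\bigr)
 = \sum_{X \in F,\ wX = X} \mu_w(X,\ho) \cdot \det(w|_X) \cdot
   \tr\bigl(w, M_{i-\dim X}(X)\bigr) . $$
\end{theorem}
\begin{proof}
Let $X \in F$ and let $Z$ be the augmented chain complex of $\Sigma_X(F)$. For
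$Y \in F_{\leq X}$ let $Z^Y$ be spanned by the faces with support $Y$. Then
$Z^{\geq Y}$ is the augmented chain complex of the unit sphere in
$Y \cap X^\perp$, which has dimension $\dim Y - \dim X - 1$. Let $\epsilon_Y$ be
the orthogonal projection onto the fundamental cycle in the top degree, and zero
in the lower degrees. Lemmas~\ref{lemma_fiber} and~\ref{lemma_Davis} give the
isomorphism of $N_X$-modules
$$ M_{i-\dim X}(X) \cong \bigoplus_{Y \in F,\ Y \leq X}
   \HH_{i-\dim Y}(F_{<Y}) \otimes A^Y , $$
where $A^Y$ is the line spanned by the fundamental cycle. This is the formula of
Sundaram and Welker~\cite{SWelker} for the link of an arrangement. If $w$ fixes
$X$ and $Y$, it acts on $A^Y$ by $\det(w|_Y) \cdot \det(w|_X)$. Taking traces, we
obtain for every $X \in F$ fixed by $w$ that
$$ \det(w|_X) \cdot \tr\bigl(w, M_{i-\dim X}(X)\bigr)
 = \sum_{\substack{Y \in F,\ Y \leq X \\ wY = Y}}
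   \det(w|_Y) \cdot \tr\bigl(w, \HH_{i-\dim Y}(F_{<Y})\bigr) . $$
Apply M\"obius inversion and evaluate at $\ho$. Since $F$ is a filter, the
M\"obius function of its fixed elements is the restriction of $\mu_w$.
\end{proof}

\section{Concluding remarks}

Our results apply to filters that are invariant under the whole group. Most of
the posets $\Pi^\bullet_{\cv}$ are not of this kind. For them Ehrenborg and
Jung~\cite{EJ} asked for a different strengthening, namely a shelling. This does
not exist in general. Recall that $\Pi^\bullet_{\cv}$ consists of the pointed
partitions whose block sizes can be listed, with the pointed block last, as a
composition obtained from $\cv$ by adding adjacent parts.

\begin{proposition}
For $\cv = (1,3,2,2,1)$ the order complex of $\Pi^\bullet_{\cv} - \{\ho\}$ is not
shellable, even in the non-pure sense.
\end{proposition}
\begin{proof}
Let $\pi = 1234|5678|\underline{9}$. An element below $\pi$ has pointed block
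$\{9\}$, and its other block sizes are $\{1,3,2,2\}$, $\{1,3,4\}$ or $\{4,2,2\}$.
Call it \emph{left} if it splits $1234$ as $1+3$ or splits $5678$ as $2+2$. Call
it \emph{right} if the same holds with the two blocks exchanged. Every element
below $\pi$ is of exactly one kind, comparable elements are of the same kind, and
each kind contains a chain with two elements. So the order complex of the
elements below $\pi$ has edges in two different components, and it is not
shellable. It is the link of a face, and links in shellable complexes are
shellable~\cite{BW}.
\end{proof}

Theorem~\ref{theorem_main} is free of cancellation, but the Schur expansion in
Theorem~\ref{theorem_nonhook} has signs when periodic faces contribute. For the
lattice $\Pi_n$ the signs can be removed with the major index, by the theorem of
Kra\'skiewicz and Weyman~\cite{KW}. Is there a statistic on tableaux with a given
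cyclic descent set that does the same for Corollary~\ref{corollary_divisible}?

The root of unity in Section~\ref{section_cyclic} is special to type $A$, and we
have not found a positive form of Theorem~\ref{theorem_reflection} for the other
types. Is there one in type $B$, or more generally for Dowling lattices, in terms
of multisets of necklaces?

\end{document}
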